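\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\boldsymbol{\partial}}

\begin{document}

\begin{center}
{\bf\large Integrability of fishnet diagrams with massive boundaries and Wilson lines}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove that fishnet diagrams bordered by two massive propagator lines are integrable for any width, masses and total momentum. Their Bethe--Salpeter equation is a many-body version of the Wick--Cutkosky equation. We include its kernel in a commuting family of integral operators in every dimension $d\geq2$. For $d=4$ we also construct a commuting family of differential operators.

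The construction rests on the reflection equation of the $d$-dimensional fishnet model, and we find all its positive scalar solutions. They come from the flat metric, the round metric and the metrics of $H^{p+1}\times S^{d-p-1}$. The round metric gives the massive propagator.

Wilson lines can be used as boundaries as well. In particular, we obtain commuting transfer matrices for the three-dimensional triangular fishnet stretched on a cusp.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider planar Feynman diagrams shaped as a long strip of the square lattice. Along the strip run $n+1$ scalar lines. The two outer ones have masses $m_L,m_R>0$, while the inner lines and the rungs are massless. In dual momentum variables $x_1,\dots,x_n\in\mathbb{R}^4$, one rung is added by the graph-building operator
\begin{align}
&[\B\psi](x)=\int\prod_{i=1}^n\frac{\dd^4x_i'}{\pi^2|x_i-x_i'|^2}\;V(x')\,\psi(x')\,, \label{Bint}\\
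&V^{-1}=\bigl(|x_1-c_L|^2+m_L^2\bigr)\,|x_1-x_2|^2\cdots|x_{n-1}-x_n|^2\,\bigl(|x_n-c_R|^2+m_R^2\bigr)\,. \nonumber
\end{align}
Here $c_R-c_L$ is the total momentum. The poles of the sum of all such diagrams are determined by the Bethe--Salpeter equation $\psi=\lambda\B\psi$. Its differential form is
\begin{equation}\label{Dint}
\mathbb{D}\psi=\lambda\psi\,,\qquad \mathbb{D}=V^{-1}\prod_{i=1}^n\bigl(-\tfrac14\Delta_i\bigr)\,.
\end{equation}
For $n=1$ this is the equation of Wick and Cutkosky~\cite{WC}, which dual conformal symmetry reduces to an ordinary differential equation. For $n>1$ that symmetry is too small, and the question is whether further integrals of motion exist.

Without masses the answer is well known. Zamolodchikov~\cite{Z} showed that fishnet diagrams form an integrable lattice model. On a cylinder, their graph-building operator belongs to the commuting family of a conformal spin chain~\cite{CDI,GK,GKKNS}.

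Massive fishnet diagrams arise in a double-scaling limit of $\mathcal N=4$ Yang--Mills theory on the Coulomb branch~\cite{LM}. Loebbert, Miczajka, M\"uller and M\"unkler~\cite{LMMM} found that individual integrals with massive boundary propagators are annihilated by Yangian generators, and a general proof was given in~\cite{LRS}. This raised the question of integrability on the Coulomb branch~\cite{LM,LM2}. Those generators act on the external points and masses, however, and do not provide a commuting family for~\eqref{Bint}. To our knowledge, no such family has been constructed for any $n>1$.

A related problem concerns fishnets ending on Wilson lines. Gromov, Julius and Primi~\cite{GJP} proved integrability of the four-dimensional square lattice on a cusp. Together with the duality between cusps and Regge trajectories~\cite{CH}, their result makes integrability of~\eqref{Bint} plausible. In ABJM theory the fishnet is triangular and three-dimensional~\cite{CGK}. Integrability of Wilson lines in that theory is discussed in~\cite[Section~15]{Road} and~\cite{CGL}, but we know of no all-order derivation from triangular fishnet diagrams.

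The general tool for such questions is the reflection equation of Cherednik and Sklyanin~\cite{Ch,Skl}; see~\cite{BPO} for lattice models with spins on sites. Fishnets with fixed massless boundaries were studied by Olivucci~\cite{Ol}, and Kade~\cite{Kade} found solutions of the reflection equation in the form of generalized Feynman diagrams. For the group $SL(2,\mathbb C)$, open chains with an integral reflection operator were studied in~\cite{ADV}. Kotikov and Antonenko~\cite{KA} constructed their $Q$-operators as traces of a double row of elementary intertwiners with a reflection operator in the middle. Our transfer matrix has this form, with different boundary weights. The diagrammatic way of proving commutativity goes back to~\cite{DKM,DKM2}.

In this paper we obtain the following results.
\begin{enumerate}
\item For $d\geq2$ we find all positive scalar solutions of the fishnet reflection equation. One of them is the massive propagator.
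\item For a chain of any length whose ends are massive lines or Wilson lines, we construct commuting integral transfer matrices. They commute with the graph-building operators of the square lattice, and of the triangular lattice between two Wilson lines. For~\eqref{Bint} they are bounded and self-adjoint, and they share an orthonormal eigenbasis with~$\B$.
\item For $d=4$ we show that $\mathbb D$ is one of $n$ independent commuting differential operators.
\end{enumerate}
The main observation is that the reflection equation says that certain fractional Laplacians of a conformally flat metric commute. We claim no novelty for those scalar solutions that are products of massless propagators.

The plan is as follows. Section~\ref{s:prop} fixes notation, and Section~\ref{s:refl} solves the reflection equation. The transfer matrix is constructed in Section~\ref{s:Q} and related to graph-building operators in Section~\ref{s:B}. Section~\ref{s:diff} treats the differential integrals of motion and can be read on its own. Section~\ref{s:concl} lists what remains open. Integral identities and convergence proofs are placed in the appendices.

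\section{Conformal propagators}\label{s:prop}

Throughout the paper $d\geq2$. We write
\begin{equation}
\mu=\frac d2\,,\qquad W_a(x,y)=|x-y|^{-2a}\,,\qquad \gamma(a)=\frac{\Gamma(\mu-a)}{\Gamma(a)}=\frac1{\gamma(\mu-a)}
\end{equation}
and call $W_a$ a line of index $a$. Let $U^a$ be the integral operator on $\mathbb R^d$ with kernel $W_{\mu-a}$. For $0<a<\mu$ it is proportional to a power of the Laplacian,
\begin{equation}
P^a:=\bigl(-\tfrac14\Delta\bigr)^{-a}=\pi^{-\mu}\gamma(a)\,U^a\,.
\end{equation}
Let $X^a$ denote multiplication by $W_a(x,y)$, where $y$ is a point on which $P^a$ does not act. The star-triangle relation~\eqref{star} then takes the operator form~\cite{Is}
\begin{equation}\label{STR}
P^aX^{a+b}P^b=X^bP^{a+b}X^a\,,\qquad a,b>0\,,\quad a+b<\mu\,.
\end{equation}

All our integral operators have nonnegative kernels. An identity between products of them means equality almost everywhere of kernels with values in $[0,\infty]$. Integrations can therefore be reordered freely. That the final identities involve finite kernels is proved in Appendix~\ref{a:conv}.

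\section{Reflection equations}\label{s:refl}

A boundary is described by a weight $\cK_u(x)$ that depends on a point $x\in\mathbb R^d$ and a spectral parameter $u$. The weight is either a number or an operator acting on a boundary degree of freedom. It has to satisfy the reflection equation
\begin{equation}\label{RE}
P^{u-v}\,\cK_u\,U^{u+v}\,\cK_v=\cK_v\,U^{u+v}\,\cK_u\,P^{u-v}\,,\qquad 0<v<u<\mu\,.
\end{equation}
We write $U^{u+v}$ in place of $P^{u+v}$ because the range $u+v\geq\mu$ will also be needed.

\subsection{Scalar boundaries}

Equation~\eqref{RE} is solved by $\cK_u=\Omega^{2u}$ for each of the functions
\begin{equation}\label{list}
\Omega=1\,,\qquad \Omega=\frac1{|x-c|^2+m^2}\,,\qquad \Omega=\frac1{|x_\perp|}\,.
\end{equation}
Here $m>0$, and $x_\perp$ is the component of $x$ orthogonal to a subspace $\mathbb R^p$, $0\leq p\leq d-1$. One may also multiply $\Omega$ by a constant or apply a M\"obius transformation $g$, which sends $\Omega$ to $|g'|\,\Omega\circ g$. We call the second function in~\eqref{list} a \emph{massive boundary}.

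The metrics $\Omega^2\dd x^2$ are those of $\mathbb R^d$, $S^d$ and $H^{p+1}\times S^{d-p-1}$. In each case the function
$$\delta(x,y)=\Omega(x)\,\Omega(y)\,|x-y|^2$$
is invariant under isometries. In the first two cases it is proportional to the squared Euclidean or chordal distance. In the third it equals $2(\cosh r-\cos\vartheta)$, where $r$ and $\vartheta$ are the distances in the two factors.

Put $a=\mu-u+v$ and $b=\mu-u-v$. Up to a common constant, the kernel of the left side of~\eqref{RE} is
\begin{equation}
\Omega(x)^a\,\Omega(x')^a\int\dd^dw\,\Omega(w)^d\;\delta(x,w)^{-a}\,\delta(w,x')^{-b}\,,
\end{equation}
and the kernel of the right side is the same expression with $x\leftrightarrow x'$. In each of the three geometries any two points are exchanged by an isometry. Applying this isometry to $w$ proves~\eqref{RE}. On the sphere this is the familiar commutativity of the conformal fractional Laplacians~\cite{Br}.

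\subsection{Classification of scalar solutions}

The list~\eqref{list} is complete in the following sense. \emph{Let $\cK_u\geq0$ be measurable functions on $\mathbb R^d$, smooth and positive on a connected open set $\mathcal O$, where $u$ runs over an open subinterval of $(0,\mu/2)$. Suppose that for all $v<u$ the kernels of the two sides of~\eqref{RE} are finite and equal at all pairs of distinct points of $\mathcal O$. Then $\cK_u=c(u)\,\Omega^{2u}$ on $\mathcal O$, where $\Omega$ is a M\"obius transform of one of the functions~\eqref{list}.}

The proof reduces~\eqref{RE} to the differential equation
\begin{equation}\label{PDE}
F_{jkl}=\delta_{jk}\,g_l+\delta_{jl}\,g_k+\delta_{kl}\,g_j\,,\qquad F=\Omega^{-2}\,,\quad g=\frac{|\nabla F|^2}{4F}\,,
\end{equation}
where subscripts on $F$ and $g$ denote derivatives. We first derive this equation and then solve it.

When both arguments of the kernels are near a given point of $\mathcal O$, distant integration points contribute a smooth function. Thus~\eqref{RE} is an identity of pseudodifferential operators on $\mathcal O$ modulo smoothing operators, and we can compare Weyl symbols~\cite[Section~18.5]{Ho}. We use the bracket $\{f_1,f_2\}=\partial_\xi f_1\cdot\partial_xf_2-\partial_xf_1\cdot\partial_\xi f_2$.

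The two sides of~\eqref{RE} contain the same four symbols $f_1,\dots,f_4$ in opposite orders. Their subleading terms agree only if $\sum_{j<k}\{\log f_j,\log f_k\}=0$, that is,
$$\bigl\{\log|\xi|^2,\;u\log\cK_v-v\log\cK_u\bigr\}=0\,.$$
Hence $\cK_u=c(u)\,\Omega^{2u}$ for a single function $\Omega=e^\phi$. Multiplying~\eqref{RE} by $\Omega^{u-v}$ on both sides, we get
\begin{equation}\label{AA}
[A_a,A_b]=0\,,\qquad A_a=\Omega^a(-\Delta)^{-a}\Omega^a\,,
\end{equation}
modulo smoothing operators, for $(a,b)=(u-v,u+v)$ in an open set.

The expansion $\phi(x+\frac t2)+\phi(x-\frac t2)=2\phi+\frac14\phi''(t,t)+O(t^4)$ gives the symbol of $A_a$:
\begin{gather*}
e^{-a\ell}\Bigl(1+\frac{a^2\Delta\phi}{2|\xi|^2}-a^2(a+1)\chi+O(|\xi|^{-4})\Bigr)\,,\\
\ell=\log|\xi|^2-2\phi\,,\qquad \chi=\frac{\phi''(\xi,\xi)}{|\xi|^4}\,.
\end{gather*}
The symbol of $\mathrm i$ times a commutator is $\{\,,\}-\frac1{24}\{\,,\}_3+\dots$, where $\{\,,\}_3$ is the cube of the Poisson bidifferential operator. The first possibly nonzero term in~\eqref{AA} therefore has order $-2a-2b-3$. It equals $e^{-(a+b)\ell}$ times a polynomial in $a$ and $b$, which must vanish. The coefficient of $a^3b$ gives
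\begin{equation}\label{a3b}
24\,\{\ell,\chi\}+\ell'''(\mathsf v,\mathsf v,\mathsf v)=0\,,\qquad \mathsf v=\bigl(2\xi/|\xi|^2,\;2\nabla\phi\bigr)\,.
\end{equation}
Here $\ell'''$ is the third derivative in the variables $(x,\xi)$. For $|\xi|=1$ and $q=\xi\cdot\nabla\phi$ one finds
\begin{align*}
\{\ell,\chi\}&=2\phi'''(\xi,\xi,\xi)+4\phi''(\xi,\nabla\phi)-8q\,\phi''(\xi,\xi)\,,\\
\ell'''(\mathsf v,\mathsf v,\mathsf v)&=-16\phi'''(\xi,\xi,\xi)-96q\,|\nabla\phi|^2+128q^3\,.
\end{align*}
In terms of $F=e^{-2\phi}$, equation~\eqref{a3b} becomes $(\xi\cdot\nabla)^3F=3|\xi|^2\,\xi\cdot\nabla g$, which is~\eqref{PDE}.

We now solve~\eqref{PDE}. Differentiate it in $x_m$, antisymmetrize in $l,m$ and contract $j$ with $l$. The result is $g_{km}=\delta_{km}\Delta g/d$. For $d\geq2$ this forces $g=\frac12g_2|x|^2+g_1\cdot x+g_0$ with constant coefficients. By~\eqref{PDE}, the function $F-\frac18g_2|x|^4-\frac12(g_1\cdot x)|x|^2$ is then a polynomial of degree at most two.

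It follows that $F$ is a quadratic form on the light cone of $\mathbb R^{1,d+1}$:
$$F=\mathsf X\cdot M\mathsf X\,,\qquad \mathsf X=e'+x-\tfrac12|x|^2e\,.$$
Here $e,e'$ are null vectors orthogonal to $\mathbb R^d$ with $e\cdot e'=1$, and $M$ is symmetric with respect to the Lorentz form. Adding a scalar to $M$ does not change $F$.

Since $\partial_j\partial_k\mathsf X=-\delta_{jk}e$, equation~\eqref{PDE} says that $\kappa=g+2\,e\cdot M\mathsf X$ is constant. Expanding $M\mathsf X$ in the basis $\partial_j\mathsf X,\mathsf X,e$ gives
$$\mathsf X\cdot M^2\mathsf X=\tfrac14|\nabla F|^2+2F\,(e\cdot M\mathsf X)=\kappa F\,.$$
So the quadratic form of $M^2-\kappa M$ vanishes on an open piece of the cone, and this operator is a scalar. After a shift of $M$ we may assume that $M^2=\nu$ is a scalar. There are three cases.
\begin{itemize}
\item If $\nu<0$, a multiple of $M$ reverses the sign of the Lorentz form. This is impossible in signature $(1,d+1)$.
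\item If $\nu=0$, the image of $M$ is isotropic and hence one-dimensional. After a Lorentz transformation $F$ is proportional to $(e\cdot\mathsf X)^2=1$.
\item If $\nu>0$, one of the two eigenspaces of $M$ is spacelike. Then $F$ is proportional to the squared length of the projection of $\mathsf X$ onto it. If this eigenspace has dimension $d+1$, we get the massive boundary. Otherwise a Lorentz transformation makes $F$ proportional to $|x_\perp|^2$.
\end{itemize}
Lorentz transformations act on $\Omega$ as M\"obius transformations, so the classification is proved.

\subsection{Wilson lines}

A Wilson line is a straight open segment or ray $y(s)$, parametrized by length. On functions of $s$ we define
\begin{equation}
[I^af](s)=\frac1{\Gamma(2a)}\int_{s'<s}\dd s'\,(s-s')^{2a-1}f(s')\,,\qquad a>0\,.
\end{equation}
The operator $I^{1/2}$ is ordinary path-ordered integration. In this subsection $X^a=W_a(x,y(s))$. We prove the relation
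\begin{equation}\label{REline}
X^{u-v}I^uX^{u+v}I^v=I^vX^{u+v}I^uX^{u-v}
\end{equation}
and deduce that the operator-valued weight
\begin{equation}\label{KW}
\cK_u(x)=X^{u-\alpha}\,I^u\,X^{u+\alpha}
\end{equation}
solves~\eqref{RE} for $|\alpha|<v<u<\mu-|\alpha|$.

Relation~\eqref{REline} states that the operators $X^aI^aX^a$ commute. Write $|x-y(s)|^2=(s-s_0)^2+\rho^2$ and substitute $s-s_0=\rho\tan\varphi$. The kernel of the product of the operators with $a=u$ and $a=v$ becomes
$$\frac{\rho^{-2u-2v-1}\cos\varphi\cos\varphi'}{\Gamma(2u)\Gamma(2v)}\int_{\varphi'}^{\varphi}\dd\varphi''\,\sin^{2u-1}(\varphi-\varphi'')\,\sin^{2v-1}(\varphi''-\varphi')\,.$$
The substitution $\varphi''\to\varphi+\varphi'-\varphi''$ shows that it is symmetric in $u$ and $v$.

To prove~\eqref{RE}, assume first that $u+v<\mu$. We use~\eqref{STR} twice, then~\eqref{REline}, then~\eqref{STR} twice more, keeping in mind that $P$ commutes with $I$:
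\begin{align*}
P^{u-v}\cK_uP^{u+v}\cK_v
&=P^{u-v}X^{u-\alpha}P^{v-\alpha}\;I^uX^{u+v}I^v\;P^{u+\alpha}X^{v+\alpha}\\
&=X^{v-\alpha}P^{u-\alpha}\;X^{u-v}I^uX^{u+v}I^v\;P^{u+\alpha}X^{v+\alpha}\\
&=X^{v-\alpha}P^{u-\alpha}\;I^vX^{u+v}I^u\;X^{u-v}P^{u+\alpha}X^{v+\alpha}\\
&=X^{v-\alpha}I^v\;P^{u-\alpha}X^{u+v}P^{v+\alpha}\;I^uX^{u+\alpha}P^{u-v}\\
&=\cK_vP^{u+v}\cK_uP^{u-v}\,.
\end{align*}

The rest of the range follows by analytic continuation. At generic external points, each side of~\eqref{RE} is an integral over one point $w\in\mathbb R^d$ and one point $y''$ of a compact segment. The lines at $w$ have indices smaller than $\mu$ with sum $d$, so they are integrable separately and at infinity. The only further singularity occurs when $w$ and $y''$ both approach the end of the segment adjacent to $I^u$. Its degree of convergence is $(d+1)+(2u-1)-4u=d-2u>0$. Both sides are therefore analytic on the connected domain $|\alpha|<v<u<\mu-|\alpha|$, and they agree on a nonempty open part of it.

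\section{Transfer matrix}\label{s:Q}

The chain consists of points $x_1,\dots,x_n\in\mathbb R^d$, $n\geq1$, and two ends. Each end is a massive boundary or a Wilson line. A Wilson line carries one more point, denoted by $x_0$ on the left and by $x_{n+1}$ on the right. If both ends are Wilson lines we assume that they are disjoint, like the two open rays of a cusp.

The elementary operators of the chain are
\begin{equation}
R_{2i-1}(a)=W_a(x_{i-1},x_i)\,,\qquad R_{2i}(a)=P_i^a
\end{equation}
and two boundary operators $K_L,K_R$. The chain also carries real parameters $\theta=(\theta_l,\dots,\theta_r)$. These data depend on the type of each end:
$$
\begin{array}{l|ll|ll}
\text{massive boundary}& K_L(a)=\Omega_L(x_1)^{2a},& l=1& K_R(a)=\Omega_R(x_n)^{2a},& r=2n\\[2pt]
\text{Wilson line}& K_L(a)=I_L^a\,,& l=0& K_R(a)=I_R^a\,,& r=2n+1
\end{array}
$$
Spectral parameters are taken in the interval
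\begin{equation}\label{range}
\max_k|\theta_k|<u<\mu-\max_k|\theta_k|\,.
\end{equation}

Let $\cK^L$ and $\cK^R$ be the boundary weights of Section~\ref{s:refl}. For Wilson lines we take $\alpha=-\theta_0$ on the left and $\alpha=\theta_{2n+1}$ on the right. The transfer matrix is
\begin{multline}\label{Qdef}
Q(u;\theta)=\mathcal N_0\int\dd^dw_0\;\cK^L_{\mu-u}(w_0)\;R_1(u-\theta_1)\cdots R_r(u-\theta_r)\\
\times K_R(u)\,R_r(u+\theta_r)\cdots R_1(u+\theta_1)\,,
\end{multline}
where $w_0$ replaces $x_0$ in both factors $R_1$. The constant is $\mathcal N_0=1$ if $l=1$ and $\mathcal N_0=\gamma(u-\theta_0)\gamma(u+\theta_0)$ if $l=0$.

The transfer matrix has the following properties.
\begin{itemize}
\item It commutes with itself at different values of the spectral parameter:
\begin{equation}\label{QQ}
Q(u;\theta)\,Q(v;\theta)=Q(v;\theta)\,Q(u;\theta)\,.
\end{equation}
\item It satisfies the exchange relation
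\begin{equation}\label{exch}
Q(u;\theta)\,S=S\,Q(u;\theta')
\end{equation}
in each of the cases
$$
\begin{array}{lll}
S=R_{k+1}(\theta_k-\theta_{k+1})\,,& \theta_k>\theta_{k+1}\,,& \theta':\ \theta_k\leftrightarrow\theta_{k+1}\,;\\[2pt]
S=K_R(\theta_r)\,,&\theta_r>0\,,&\theta':\ \theta_r\to-\theta_r\,;\\[2pt]
S=K_L(-\theta_l)\,,&\theta_l<0\,,&\theta':\ \theta_l\to-\theta_l\,.
\end{array}
$$
\item The kernels of $Q(u;\theta)$ and of the products~\eqref{QQ} are finite almost everywhere.
\end{itemize}
The last property is proved in Appendix~\ref{a:conv}.

For the first two we need the kernel of~\eqref{Qdef} in the bulk variables. It reads
\begin{align}
\mathcal N\int\prod_{i=0}^n\dd^dw_i\;\cK^L_{\mu-u}(w_0)\,\cK^R_u(w_n)\prod_{i=1}^n\Bigl[&W_{u-\theta_{2i-1}}(x_i,w_{i-1})\,W_{\mu-u+\theta_{2i}}(x_i,w_i)\nonumber\\
\times\,&W_{u+\theta_{2i-1}}(x_i',w_{i-1})\,W_{\mu-u-\theta_{2i}}(x_i',w_i)\Bigr]\,,\label{Qker}
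\end{align}
with $\mathcal N=\mathcal N_0\prod_{i=1}^n\pi^{-d}\gamma(u-\theta_{2i})\gamma(u+\theta_{2i})$. The integral is invariant under the mirror map
\begin{equation}\label{mirror}
L\leftrightarrow R\,,\qquad x_i\to x_{n+1-i}\,,\qquad \theta_k\to-\theta_{2n+1-k}\,,\qquad u\to\mu-u\,.
\end{equation}
Under this map $\mathcal N$ is divided by $\prod_{k=l}^r\gamma(u-\theta_k)\gamma(u+\theta_k)$.

\subsection{Exchange relations}

The operators $R_j$ and $R_k$ commute for $|j-k|>1$, and $K_R$ commutes with $R_k$ for $k<r$. Take $1\leq k<r$ and $b=\theta_k-\theta_{k+1}>0$. By~\eqref{STR},
\begin{align*}
R_{k+1}(b)\,R_k(u-\theta_{k+1})\,R_{k+1}(u-\theta_k)&=R_k(u-\theta_k)\,R_{k+1}(u-\theta_{k+1})\,R_k(b)\,,\\
R_k(b)\,R_{k+1}(u+\theta_k)\,R_k(u+\theta_{k+1})&=R_{k+1}(u+\theta_{k+1})\,R_k(u+\theta_k)\,R_{k+1}(b)\,.
\end{align*}
Move the first factor of $R_{k+1}(b)\,Q(u;\theta')$ to the right. The first identity turns it into $R_k(b)$, which passes through the middle of the product~\eqref{Qdef}. The second identity turns it back into $R_{k+1}(b)$. This gives~\eqref{exch}.

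For $S=K_R(\theta_r)$, relation~\eqref{exch} follows from
$$R_r(u-\theta_r)\,K_R(u)\,R_r(u+\theta_r)\,K_R(\theta_r)=K_R(\theta_r)\,R_r(u+\theta_r)\,K_R(u)\,R_r(u-\theta_r)\,.$$
This is~\eqref{RE} for a massive boundary and~\eqref{REline} for a Wilson line.

The cases $k=0$ and $S=K_L(-\theta_l)$ are mirror images of cases already treated. The factor by which~\eqref{mirror} changes $\mathcal N$ is invariant under permutations and sign changes of the $\theta_k$. So no constant appears in~\eqref{exch}.

\subsection{Commutativity}

The factors $\mathcal N$ are the same on both sides of~\eqref{QQ}, and we omit them. In the kernel of $Q(u;\theta)Q(v;\theta)$, denote the intermediate points by $x_i''$. Denote the auxiliary points of the two factors by $w_i$ and $z_i$.

For $1\leq i\leq n$, the point $x_i''$ is joined to $w_{i-1},z_{i-1},w_i,z_i$. The indices of these lines are
$$u+\theta_{2i-1}\,,\qquad v-\theta_{2i-1}\,,\qquad \mu-u-\theta_{2i}\,,\qquad \mu-v+\theta_{2i}\,.$$
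Apply the cross relation~\eqref{cross} at each of these points. The lines it creates between $w_i$ and $z_i$ cancel in pairs, except for $W_{u+v-\mu}(w_0,z_0)$ and $W_{\mu-u-v}(w_n,z_n)$. The kernel takes the form
\begin{equation}\label{blocks}
\int\prod_{i=1}^n\dd^dx_i''\;M_0(u,v)\,M_1(u,v)\cdots M_n(u,v)\,,
\end{equation}
where $M_i$ contains the integrals over $w_i$ and $z_i$. Put $\rho_0=\rho_{n+1}=1$ and
$$\rho_i=W_{u-v}(x_i,x_i'')\,W_{v-u}(x_i',x_i'')\,,\qquad 1\leq i\leq n\,.$$
We claim that
\begin{equation}\label{Mi}
M_i(u,v)=\rho_i^{-1}\rho_{i+1}\,M_i(v,u)\,,\qquad 0\leq i\leq n\,.
\end{equation}
The factors $\rho_i$ cancel in~\eqref{blocks}, so~\eqref{Mi} implies~\eqref{QQ}.

For $0<i<n$ put $\beta=\theta_{2i}$ and $\alpha=\theta_{2i+1}$. In terms of the four-point star $J$ of Appendix~\ref{a:star},
\begin{align*}
M_i(u,v)=\frac{\gamma(u+\alpha)\gamma(v-\alpha)}{\gamma(u+\beta)\gamma(v-\beta)}\;&J_{\mu-u+\beta,\,v-\beta,\,u-\alpha,\,\mu-v+\alpha}(x_i,x_i'',x_{i+1},x_{i+1}'')\\
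\times\,&J_{\mu-v-\beta,\,u+\beta,\,v+\alpha,\,\mu-u-\alpha}(x_i',x_i'',x_{i+1}',x_{i+1}'')\,.
\end{align*}
The cross relation exchanges $u$ and $v$ in both stars. Its constants exchange $u$ and $v$ in the prefactor, and its additional lines make up $\rho_i^{-1}\rho_{i+1}$.

For $i=n$ put $\beta=\theta_{2n}$ and let $X^a$ be the line to $x_n''$. Then $M_n(u,v)$ is the kernel, between $x_n$ and $x_n'$, of the operator
$$\frac{\pi^d}{\gamma(u+\beta)\gamma(u-\beta)\gamma(v+\beta)\gamma(v-\beta)}\;P^{u-\beta}X^{v-\beta}\;\cK^R_uU^{u+v}\cK^R_v\;X^{u+\beta}P^{v+\beta}\,.$$
The prefactor is symmetric in $u$ and $v$. Since~\eqref{Mi} is also symmetric, we may assume $u>v$. By~\eqref{STR}, \eqref{RE} and~\eqref{STR} again,
\begin{align*}
&X^{u-v}\;P^{u-\beta}X^{v-\beta}\;\cK^R_uU^{u+v}\cK^R_v\;X^{u+\beta}P^{v+\beta}\\
&\qquad=P^{v-\beta}X^{u-\beta}\;P^{u-v}\,\cK^R_uU^{u+v}\cK^R_v\;X^{u+\beta}P^{v+\beta}\\
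&\qquad=P^{v-\beta}X^{u-\beta}\;\cK^R_vU^{u+v}\cK^R_u\,P^{u-v}\;X^{u+\beta}P^{v+\beta}\\
&\qquad=P^{v-\beta}X^{u-\beta}\;\cK^R_vU^{u+v}\cK^R_u\;X^{v+\beta}P^{u+\beta}\;X^{u-v}\,.
\end{align*}
This is~\eqref{Mi} for $i=n$. The case $i=0$ is its image under~\eqref{mirror}, which changes the sign of $u-v$. This completes the proof of~\eqref{QQ}.

\section{Graph-building operators}\label{s:B}

Suppose that a sequence of the moves~\eqref{exch} returns $\theta$ to its initial value. Then the product of the corresponding operators $S$ commutes with $Q(u;\theta)$. We apply this to two lattices.

Fix $0<\eta<\mu/2$ and take $\eta<u<\mu-\eta$. Let $G_i=P_i^{2\eta}$ for a bulk point, and $G_0=I_L^\eta$, $G_{n+1}=I_R^\eta$ for points on Wilson lines. The operator $G_i$ changes the pair $(\theta_{2i-1},\theta_{2i})$ from $(\eta,-\eta)$ to $(-\eta,\eta)$. For a point on a Wilson line only one entry of this pair is present.

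\subsection{Square lattice}

Let $G$ be the product of all $G_i$. Let $V$ be the product of $W_{2\eta}(x_i,x_{i+1})$ over all neighbouring points, multiplied by $K_L(\eta)$ or $K_R(\eta)$ for each massive end. Put $\theta_k=(-1)^{k-1}\eta$. Then $G$ takes $\theta$ to $-\theta$, and $V$ takes it back:
\begin{equation}\label{GV}
Q(u;\theta)\,G=G\,Q(u;-\theta)\,,\qquad Q(u;-\theta)\,V=V\,Q(u;\theta)\,.
\end{equation}
Consequently
\begin{equation}\label{QB}
Q(u;\theta)\,\B=\B\,Q(u;\theta)\,,\qquad \B=GV\,.
\end{equation}
For $d=4$, $\eta=\frac12$ and two massive ends, $\B$ is the operator~\eqref{Bint}. With two Wilson lines it is, up to a constant, the graph-building operator of~\cite{GJP}.

For two massive ends we can say more. \emph{In the space $L^2(\mathbb R^{dn},V\dd x)$ the operators $Q(u;\theta)$ are bounded and self-adjoint. The operator $\B$ is compact, self-adjoint and injective. All these operators have a common orthonormal basis of eigenfunctions.}

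Indeed, by~\eqref{Qker} the transpose of $Q(u;\theta)$ is $Q(u;-\theta)$. The second relation in~\eqref{GV} thus says that $VQ(u;\theta)$ has a symmetric kernel. So does $V\B=VGV$. Boundedness, compactness and injectivity are proved in Appendix~\ref{a:conv}. The whole space is therefore the orthogonal sum of finite-dimensional eigenspaces of $\B$. On each of them the $Q(u;\theta)$ act as commuting symmetric matrices.

In this case $\B$ is itself the end point of the family. Formula~\eqref{Qdef} makes sense at $u=\eta$, where $P^0=1$. The integral over $w_0$ is then proportional to $\Omega_L(x_1)^{2\eta}$ by the rotation invariance of the round metric. Evaluating it at $x_1=c_L$ gives
\begin{equation}
Q(\eta;\theta)=\pi^\mu\,m_L^{4\eta-d}\,\frac{\Gamma(\mu-2\eta)}{\Gamma(d-2\eta)}\;\B\,.
\end{equation}

\subsection{Triangular lattice}

Let both ends be Wilson lines. One period of the triangular lattice is built by
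\begin{equation}
\B_\triangle=V_\triangle\,G_{\rm ev}\,V_\triangle\,G_{\rm odd}\,,\qquad V_\triangle=\prod_{i=0}^nW_\eta(x_i,x_{i+1})\,.
\end{equation}
Here $G_{\rm ev}$ and $G_{\rm odd}$ are the products of $G_i$ over even and odd $i$ with $0\leq i\leq n+1$.

For $d=3$ and $\eta=\frac12$ every bulk line is $1/|x|$ and every bulk vertex is sextic, as in the fishnet limit of ABJM theory~\cite{CGK}. The vertices on the Wilson lines are path-ordered. Each emits two propagators, as for a line coupled to a scalar bilinear.

Take $(\theta_{2i-1},\theta_{2i})=(-\eta,\eta)$ for odd $i$ and $(0,0)$ for even $i$. Then $\theta_{2i}-\theta_{2i+1}=\eta$ for all $i$, so $V_\triangle$ is a product of the moves~\eqref{exch}. After it the even points carry $(\eta,-\eta)$ and the odd points carry $(0,0)$. The operator $G_{\rm ev}$ then produces the initial pattern with the two parities exchanged. Repeating both steps restores $\theta$. Hence
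\begin{equation}\label{QBtri}
Q(u;\theta)\,\B_\triangle=\B_\triangle\,Q(u;\theta)
\end{equation}
for every width $n$ and every cusp angle.

\section{Differential integrals of motion}\label{s:diff}

In this section $d=4$, $\eta=\frac12$ and both ends are massive. We construct a polynomial $t(u)$ whose coefficients are differential operators, with the properties
\begin{equation}\label{tprop}
[t(u),t(v)]=0\,,\qquad t(\tfrac12)=-2\,\mathbb D\,.
\end{equation}
Let $H_k$ be the coefficient of $u^{2n-2k}$ in $t(u)$. We also prove that \emph{the principal symbols of $H_1,\dots,H_{n-1},\mathbb D$ are algebraically independent}. The argument is algebraic. It therefore holds for complex $c_L,c_R$, including the timelike total momenta relevant to bound states.

\subsection{Monodromy matrix}

Let $\sigma_\nu=(\mathrm i\vec\tau,1)$ and $\bar\sigma_\nu=(-\mathrm i\vec\tau,1)$, where $\vec\tau$ are the Pauli matrices. Put $\bx=\sigma_\nu x_\nu$ and $\bd=\frac12\bar\sigma_\nu\partial_\nu$. A bar over a matrix means the substitution $\sigma\leftrightarrow\bar\sigma$. We use the $4\times4$ Lax operator of~\cite{CDI},
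\begin{equation}\label{Lax}
\mathsf L(u)=Z\begin{pmatrix}u-\frac32&-\bd\\0&u-\frac12\end{pmatrix}Z^{-1}\,,\qquad Z=\begin{pmatrix}1&0\\ \bx&1\end{pmatrix}.
\end{equation}
It has the form $\mathsf L_{ij}(u)=u\delta_{ij}-E_{ij}$, where $[E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{il}E_{kj}$.

A massive boundary is represented by the constant matrix
\begin{equation}\label{Y}
Y(c,m)=\begin{pmatrix}-\bar\bc&1\\-|c|^2-m^2&\bc\end{pmatrix},\qquad
Z^{-1}\,Y(c,m)\,\bar Z=\begin{pmatrix}\bar\bx-\bar\bc&1\\-f&\bc-\bx\end{pmatrix},
\end{equation}
where $f=|x-c|^2+m^2$. For complex $c$ the squares are understood as bilinear. We define
\begin{equation}
t(u)=\tr\Bigl[\bar Y(c_L,m_L)\;\mathsf L_1(u)\cdots\mathsf L_n(u)\;Y(c_R,m_R)\;\bar{\mathsf L}_n(u)\cdots\bar{\mathsf L}_1(u)\Bigr]\,.
\end{equation}

Commutativity follows once $t(u)$ is recognized as an element of a Bethe subalgebra of the twisted Yangian~\cite{NO}. Put $\epsilon=\mathrm i\tau_2$ and $C=\left(\begin{smallmatrix}0&\epsilon\\-\epsilon&0\end{smallmatrix}\right)$, so that $C=C^t=C^{-1}$. Transposition acts on matrix indices only. The map $A\mapsto\epsilon A^t\epsilon^{-1}$ sends
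$$\bx\mapsto\bar\bx\,,\quad \bd\mapsto\bar\bd\,,\quad \bd\bx\mapsto\bar\bx\bar\bd+2\,,\quad \bx\bd\mapsto\bar\bd\bar\bx-2\,,\quad \bx\bd\bx\mapsto\bar\bx\bar\bd\bar\bx\,.$$
Applying it to the blocks of~\eqref{Lax} gives $\bar{\mathsf L}(u)=-C\,\mathsf L^t(-u)\,C$. With $T=\mathsf L_1\cdots\mathsf L_n$ we obtain
$$t(-u)=(-1)^n\tr\bigl[g_L\,s(u)\bigr]\,,\qquad s(u)=T(-u)\,g_R\,T^t(u)\,.$$
The matrices $g_L=C\,\bar Y(c_L,m_L)$ and $g_R=Y(c_R,m_R)\,C$ are antisymmetric.

Up to a scalar factor, $T(-u)$ is a product of evaluation matrices of the Yangian of $\mathfrak{gl}_4$. Hence the entries of $s(u)$ satisfy Olshanski's relations~\cite[Section~2.2]{Mo}
\begin{align*}
(u^2-v^2)\,[s_{ij}(u),s_{kl}(v)]={}&(u+v)\bigl(s_{kj}(u)s_{il}(v)-s_{kj}(v)s_{il}(u)\bigr)\\
&-(u-v)\bigl(s_{ik}(u)s_{jl}(v)-s_{ki}(v)s_{lj}(u)\bigr)\\
&+s_{ki}(u)s_{jl}(v)-s_{ki}(v)s_{jl}(u)\,.
\end{align*}
Contract the four indices with two copies of $g_L$ in the three possible ways. Each contraction of a product $s(u)s(v)$ is, up to sign, one of
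$$\tr[g_Ls(u)]\,\tr[g_Ls(v)]\,,\qquad \tr[g_Ls(u)\,g_Ls(v)]\,,\qquad \tr[g_Ls(u)\,g_Ls^t(v)]\,.$$
None of these changes when both matrices $s$ are transposed. We thus get three homogeneous linear equations for their parts antisymmetric under $u\leftrightarrow v$. The matrix of this system is $(u^2-v^2)\mathbf 1$ plus terms of degree at most one, so its determinant is a nonzero polynomial. All three antisymmetric parts vanish. The first of them is $[t(-u),t(-v)]$.

\subsection{Relation to the graph-building operator}

At $u=\frac12$ the middle matrix in~\eqref{Lax} has only one nonzero block row. By~\eqref{Y},
$$\mathsf L(\tfrac12)\,Y(c,m)\,\bar{\mathsf L}(\tfrac12)=\begin{pmatrix}1\\ \bx\end{pmatrix}\bigl(\bar\bx-\bar\bc-\bd f\bigr)\,\bigl(1-\bar\bd\bar\bx\,,\;\bar\bd\bigr)\,.$$
We have the operator identities $\bd f=f\bd+\bar\bx-\bar\bc$, $\bd\bar\bd=\frac14\Delta$ and $[\frac14\Delta,\bar\bx]=\bd$. They reduce the last formula to
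\begin{equation}\label{step}
\mathsf L(\tfrac12)\,Y(c,m)\,\bar{\mathsf L}(\tfrac12)=\bigl(|x-c|^2+m^2\bigr)\;Y(x,0)\,\bigl(-\tfrac14\Delta\bigr)\,.
\end{equation}
The right side again contains a boundary matrix, now massless and located at $x$. We can therefore apply~\eqref{step} at the sites $n,n-1,\dots,1$ in turn. What remains is
$$\tr\bigl[\bar Y(c_L,m_L)\,Y(x_1,0)\bigr]=-2\bigl(|x_1-c_L|^2+m_L^2\bigr)\,,$$
and we arrive at $t(\frac12)=-2\,\mathbb D$.

It remains to prove independence. The operator $H_k$ has order at most $2k$; let $h_k$ be its symbol of that order. These symbols are obtained by replacing each Lax operator with $u$ plus the symbol of its first-order part. In particular $h_n$ is the principal symbol of $-2\,\mathbb D$, so $h_n\neq0$.

Set the momentum at site $n$ to zero. Both Lax matrices at that site become $u$. Then $h_n$ vanishes, and $h_1,\dots,h_{n-1}$ become the symbols for the chain of length $n-1$.

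Now suppose that $h_1,\dots,h_n$ satisfy a nontrivial polynomial relation. Divide it by the highest possible power of $h_n$ and set the last momentum to zero. This gives a nontrivial relation for the shorter chain. Induction on $n$ shows that no relation exists.

\section{Conclusion}\label{s:concl}

The positive scalar solutions of the fishnet reflection equation~\eqref{RE} are the weights $\Omega^{2u}$ with $\Omega$ in the list~\eqref{list}, up to M\"obius transformations and normalization. Wilson lines give the operator-valued solution~\eqref{KW}. Any two ends of massive or Wilson type define a transfer matrix~\eqref{Qdef}. With the parameters chosen in Section~\ref{s:B}, it satisfies
$$[Q(u),Q(v)]=0\,,\qquad [Q(u),\B]=0\quad\text{or}\quad [Q(u),\B_\triangle]=0\,.$$
For the four-dimensional massive strip we also have $[t(u),t(v)]=0$ and $t(\frac12)=-2\,\mathbb D$. The many-body Wick--Cutkosky equation is thus integrable in the same sense as the massless fishnet on a cylinder.

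We have not computed the spectrum. This would require a Baxter equation for the eigenvalues of $Q(u)$ and a quantization condition. The $n$ differential operators of Section~\ref{s:diff} are fewer than the $4n$ degrees of freedom, and we expect the fused transfer matrices of the twisted Yangian to supply further ones. We also expect, but have not proved, that $t(u)$ commutes with $Q(v)$.

The weights $|x_\perp|^{-2u}$ describe fishnets in the background of a $p$-dimensional conformal defect. The identities of Section~\ref{s:Q} hold for them with values in $[0,\infty]$, but convergence near the defect needs a separate study. The classification of operator-valued weights, and of weights that change a boundary parameter, is also open.

\appendix

\section{Star-triangle and cross relations}\label{a:star}

In both relations the indices on the left side lie in $(0,\mu)$ and add up to $d$. The star-triangle relation~\cite{Sy} is
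\begin{multline}\label{star}
\int\dd^dw\,W_a(w,x_1)W_b(w,x_2)W_c(w,x_3)\\
=\pi^\mu\gamma(a)\gamma(b)\gamma(c)\,W_{\mu-c}(x_1,x_2)\,W_{\mu-a}(x_2,x_3)\,W_{\mu-b}(x_1,x_3)\,.
\end{multline}
The four-point star
$$J_{a,b,a',b'}(x_1,x_2,x_3,x_4)=\int\dd^dw\,W_a(w,x_1)W_b(w,x_2)W_{a'}(w,x_3)W_{b'}(w,x_4)$$
obeys the cross relation (compare~\cite{DKM})
\begin{multline}\label{cross}
J_{a,b,a',b'}=\gamma(a)\gamma(b)\gamma(a')\gamma(b')\\
\times W_{a+b-\mu}(x_1,x_2)\,W_{a'+b'-\mu}(x_3,x_4)\;J_{\mu-b,\,\mu-a,\,\mu-b',\,\mu-a'}\,.
\end{multline}
To prove it for $a+b<\mu$, multiply the left side by $W_{\mu-a-b}(x_1,x_2)$. Replace the triangle $w,x_1,x_2$ by a star using~\eqref{star}, and then integrate over $w$ using~\eqref{star} again. For $a+b>\mu$ exchange the roles of the two pairs of points. The case $a+b=\mu$ follows by continuity.

\section{Convergence of integrals}\label{a:conv}

At each bulk integration vertex of our diagrams the indices add up to $d$, if a massive factor $\Omega^a$ is counted with index $a$. Stereographic projection therefore turns the integrals into integrals over $S^d$. Distances become chordal distances, massive factors become bounded, and each external point acquires a power of $1+|x|^2$. We work in this frame. Points on Wilson lines stay in compact segments because of path ordering.

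\subsection*{Finiteness of kernels}

We prove two statements for $u,v$ in the interval~\eqref{range}.
\begin{enumerate}
\item[(i)] The kernel of $Q(u;\theta)$ is integrable over all its arguments. This remains true after multiplication by the lines $W_{\theta_{2i+1}-\theta_{2i}}(x_i,x_{i+1})$ with $\theta_{2i+1}>\theta_{2i}$.
\item[(ii)] The kernel of $Q(u;\theta)Q(v;\theta)$ is finite at generic external points.
\end{enumerate}

We use Weinberg's criterion~\cite{We}. A product of powers of distances is locally integrable if, for every cluster $S$ of at least two points that can coincide, the codimension of the coincidence locus exceeds the degree of the singularity. Let $a(S)$ be the sum of the indices of the lines $W$ inside $S$. If $S$ has at most one point on a Wilson line, the condition is
\begin{equation}\label{pc1}
a(S)<\mu\,(|S|-1)\,.
\end{equation}
In (ii) a cluster contains at most one external point, and the two Wilson lines are disjoint. So the only other possibility is that $S$ contains exactly two points of one Wilson line, joined by an operator $I^h$. The condition is then
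\begin{equation}\label{pc2}
a(S)<\mu\,(|S|-2)+h\,.
\end{equation}

Draw the diagram on a grid. Place $x_i,x_i'',x_i'$ in column $2i-1$ and $w_i,z_i$ in column $2i$, with successive layers of points in successive rows. By~\eqref{Qker}, the line between columns $k-1,k$ and rows $j-1,j$ has index $h_j-\theta_k$ or $\mu-h_j+\theta_k$, according to its slope. Here $(h_1,\dots,h_4)=(u,\mu-u,v,\mu-v)$, and $0<h_j-\theta_k<\mu$.

Choose $\zeta$ uniformly in $[0,\mu)$. Replace each number $y$ among the $h_j$ and $\theta_k$ by $\mu\lfloor(y+\zeta)/\mu\rfloor$. Every index becomes $0$ or $\mu$, and its mean is unchanged. Keep the lines whose index becomes $\mu$. At least one of the following two cases occurs.
\begin{itemize}
\item All rounded $\theta_k$ are equal. Then only one slope survives between any two adjacent rows, and the additional lines of (i) are absent. The kept lines form disjoint paths that are monotone in the vertical direction.
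\item All rounded $h_j$ are equal. Then only one slope survives between any two adjacent columns. If a triangle $x_i,w_i,x_{i+1}$ contains an additional line, exactly one of its sides is kept, because its indices add up to $\mu$. The kept lines form disjoint paths that are monotone in the horizontal direction.
\end{itemize}
In both cases the kept lines form a forest. If $\mathrm c(S)$ is the number of its components on $S$, then
$$a(S)=\mu\,\bigl(|S|-\mathbb E\,\mathrm c(S)\bigr)\,.$$

For each of the two slopes, with positive probability the kept lines are exactly the grid lines of that slope. A set of two or more points cannot be connected in both of these configurations. Hence $\mathbb E\,\mathrm c(S)>1$, which is~\eqref{pc1}.

The two Wilson points in~\eqref{pc2} lie in the same column. They can be connected only through their common neighbour, by two lines of indices $h\pm\alpha$. With positive probability just one of these lines is kept. So the probability that both are kept is less than $h/\mu$. Hence $\mathbb E\,\mathrm c(S)>2-h/\mu$, which is~\eqref{pc2}. This proves (i) and (ii).

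The products in~\eqref{QB} and~\eqref{QBtri} are finite as well. By~\eqref{exch} they equal
$$G\,Q(u;-\theta)\,V\qquad\text{and}\qquad V_\triangle G_{\rm ev}\,\bigl[V_\triangle Q(u;\theta')\bigr]\,G_{\rm odd}\,,$$
where $\theta'_{2i+1}-\theta'_{2i}=\eta$ for all $i$. Pair them with bounded functions whose supports are compact and avoid coinciding points. The outer factors map these functions to bounded functions on the sphere. The middle factor has an integrable kernel by (i). So all such matrix elements are finite.

\subsection*{Operator bounds for two massive ends}

For $0<k\varepsilon<2\eta$ we have
\begin{equation}\label{chain}
\sup_{y_1,\dots,y_k}\int_{(S^d)^k}\prod_{i=1}^k\dd w_i\,W_{\mu-2\eta+\varepsilon}(y_i,w_i)\prod_{i=1}^{k-1}W_{2\eta}(w_i,w_{i+1})<\infty\,.
\end{equation}
To see this, integrate over $w_1,w_2,\dots$ in turn, using
\begin{align}
&\int_{S^d}\dd w\,W_a(y,w)\,W_b(w,w')\leq C\,W_{a+b-\mu}(y,w')\,,&& a,b<\mu<a+b\,,\label{e1}\\
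&W_a(y,w)\,W_b(y',w)\leq W_{a+b}(y,w)+W_{a+b}(y',w)\,,&& a,b\geq0\,.\label{e2}
\end{align}
After $j-1$ steps, each term joins $w_j$ to one fixed point by a line of index $\mu-2\eta+j\varepsilon<\mu$. So the last integral is bounded.

The integral of the kernel of $\B$ over $x'$ is bounded by~\eqref{chain} with $k=n$. In the kernel of $Q(u;\theta)$, integration over $x_i'$ gives at most $C\,W_{2\eta}(w_{i-1},w_i)$ by~\eqref{e1}. The lines from each $w_i$ to the points $x_j$ have total index at most $\mu-2\eta$. After~\eqref{e2}, the bound~\eqref{chain} applies with $k=n+1$. Both kernels are symmetric with respect to the measure $V\dd x$, so both operators are bounded by the Schur test.

On the sphere this measure is finite. The part of $\B$ where the kernel of $G$ is at most $\Lambda$ is therefore a Hilbert--Schmidt operator. By~\eqref{chain}, the integral of $G(x,x')^{1+\varepsilon'}V(x')$ over $x'$ is bounded for some $\varepsilon'>0$. The Schur test then bounds the norm of the remaining part by $C\Lambda^{-\varepsilon'}$. Thus $\B$ is compact.

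Finally, each $G_i$ acts on spherical harmonics of degree $j$ by a nonzero multiple of $\Gamma(j+\mu-2\eta)/\Gamma(j+\mu+2\eta)$~\cite{Br}. Hence $G$ is injective on integrable functions. For $\psi$ in our Hilbert space, $V\psi$ is integrable on the sphere, so $\B$ is injective.

\end{document}
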